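\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\rR}{\mathrm R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{Existence and location of the phase transition for the frog model on quasi-transitive graphs}
\author{Claude}
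\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frog model with density $\lambda$ and lifespan $t$, every vertex of a graph holds $\mathrm{Poisson}(\lambda)$ sleeping particles, which walk for time $t$ once they are woken and wake all the particles they meet. Angel, de la Riva, Hermon and Shi conjectured that on every transitive graph of superlinear growth the process can survive at any density, provided that the lifespan is long enough. We prove this conjecture and locate the transition: on every quasi-transitive graph of superlinear growth, the critical density is asymptotic, as $t\to\infty$, to the reciprocal of the expected range of one particle. We also prove that the transition exists on bounded degree graphs with no symmetry, under a weak isoperimetric inequality.
\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 60G50, 60J80.}

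\section{Introduction}

The frog model goes back to \cite{TW}, and its phase transition for particles with a finite life was first studied in \cite{AMP}. We work with the version of Angel, de la Riva, Hermon and Shi \cite{ADHS}. Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$ and with an origin $\zero$. Place an independent $\mathrm{Poisson}(\lambda)$ number of frogs at each vertex. Give each frog an independent trajectory, namely a rate-one continuous-time simple random walk run for time $t$. Draw an arrow from $x$ to $y$ if some frog born at $x$ visits $y$. The process \emph{survives}, written $\zero\to\infty$, if infinitely many vertices can be reached from $\zero$ along arrows. The critical parameters are
\[
\lambda_c(t):=\sup\{\lambda\ge0:\bP_{\lambda,t}(\zero\to\infty)=0\},\qquad
t_c(\lambda):=\sup\{t\ge0:\bP_{\lambda,t}(\zero\to\infty)=0\}.
\]

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$. It has \emph{superlinear growth} if $|B_\zero(n)|/n$ is unbounded, where $B_x(n)$ is the ball of radius $n$ around $x$ in the graph distance $d_G$. The following is Conjecture 1.1 of \cite{ADHS}.

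\begin{conjecture}\label{conj}
On a transitive graph of superlinear growth, $\lambda_c(t)$ and $t_c(\lambda)$ lie in $(0,\infty)$ for all $\lambda,t>0$.
\end{conjecture}

All of it is proved in \cite{ADHS} except for the inequality $t_c(\lambda)<\infty$. That inequality is obtained there for non-amenable graphs and for quasi-transitive graphs of superlinear polynomial growth. This left the graphs of intermediate growth and the amenable graphs of exponential growth.

Our main result covers all cases and determines the critical curve to first order. Let $(Y(s))_{s\ge0}$ be the walk, with law $\bP_x$ when started at $x$ and with heat kernel $p_s(x,y)$. Set
\[
\rR(t):=Y[0,t],\qquad r(t):=\bE_\zero|\rR(t)|,\qquad \bG_t(x,y):=\int_0^tp_s(x,y)\,ds .
\]
One frog meets about $\lambda r(t)$ others, so the branching approximation becomes critical at $\lambda=1/r(t)$. We show that this approximation is asymptotically exact.

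\begin{theorem}\label{thm:main}
Let $G$ be a quasi-transitive graph of superlinear growth. Then
\[
\lim_{t\to\infty}\lambda_c(t)\,r(t)=1 .
\]
In particular, $t_c(\lambda)<\infty$ for every $\lambda>0$. If $G$ does not have polynomial growth, then $\lambda_c(t)\,r(t)=1+O(t^{-1+\delta})$ for every $\delta>0$.
\end{theorem}

The growth hypothesis is necessary, since $\lambda_c(t)=\infty$ on quasi-transitive graphs of linear growth \cite[Theorem 1.5]{ADHS}.

\begin{corollary}\label{cor}
Let $G$ be a transitive graph of superlinear growth. Then Conjecture \ref{conj} holds for $G$, and
\[
t_c(\lambda)\sim\lambda^{-1}\,\bG_{1/\lambda}(\zero,\zero)\qquad\text{as }\lambda\to0 .
\]
Moreover, $\lambda_c$ and $t_c$ are continuous and strictly decreasing on $(0,\infty)$.
\end{corollary}

Thus $\lambda t_c(\lambda)\to\bG_\infty(\zero,\zero)$ on every transient transitive graph, while $t_c(\lambda)\sim\log(1/\lambda)/(\pi\lambda)$ on $\mathbb Z^2$. The last sentence of the corollary is Conjecture 1.11 of \cite{ADHS}. M\"onch and Klippel \cite{MK} proved that it follows from the finiteness of $t_c$, and we supply only that input.

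If one asks only for the existence of the transition, no symmetry is needed. Let $\partial_EA$ be the edge boundary of $A$, and let $\Phi(n):=\inf\{|\partial_EA|:n\le|A|<\infty\}$.

\begin{theorem}\label{thm:iso}
Let $G$ be a graph of bounded degree with $\sum_{k\ge0}1/\Phi(2^k)<\infty$. Then $t_c(\lambda)<\infty$ for every $\lambda>0$.
\end{theorem}

This replaces the non-amenability hypothesis $\Phi(n)\ge cn$ of \cite[Theorem 1.4]{ADHS} by, for instance, $\Phi(n)\ge c(\log n)^{1+\delta}$. Theorem \ref{thm:iso} is a short reduction to a recent theorem of Hartarsky, Severo and Teixeira \cite{HST}. The proof of Theorem \ref{thm:main} does not use that theorem.

\subsection{Questions and related works}

M\"onch and Klippel \cite{MK} determined the opposite end of the critical curve, $\lim_{t\to0}t\lambda_c(t)$. They left open whether $\lambda_c(t)\to0$ as $t\to\infty$, and announced a manuscript in preparation on that question. The lifespan needed to wake every frog of a finite torus or expander is studied in \cite{BFHM}.

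Theorem \ref{thm:main} is an analogue of Penrose's theorem \cite{Pen} that spread-out percolation on $\mathbb Z^d$ has critical mean degree tending to $1$. Spanos and Tointon \cite{ST} extended that theorem to transitive graphs of polynomial growth. On general transitive graphs of superlinear growth, \cite{HST} bounds the critical mean degree of Bernoulli percolation by a universal constant. The main work below is to obtain the constant $1$ on amenable graphs of superpolynomial growth, where one has neither a block renormalization nor a spectral gap.

Two questions remain. We expect the error in the last part of Theorem \ref{thm:main} to be of order $1/t$, but do not prove it. Also, Theorem \ref{thm:iso} is a sufficient condition and not a characterization.

\begin{question}
Let $G$ have bounded degree and $p_c(G)<1$. Is $t_c(\lambda)<\infty$ for every $\lambda>0$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

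The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $G$. From here to the end of Section \ref{sec:location}, $G$ is quasi-transitive of superlinear growth and $\Gamma:=\mathrm{Aut}(G)$.

\paragraph{The process of frogs.}
The trajectories of all the frogs form a Poisson process $\Pi$ with intensity $\lambda\sum_x\bP_x$. Survival is an increasing event of $\Pi$, so by Harris' inequality the positivity of its probability does not depend on the origin. The arrows are a function of $\Pi$, and we may reveal them in any order.

\paragraph{Growth.}
Let $g(r):=\max_x|B_x(r)|$. Suppose first that $G$ has polynomial growth. By the theorems of Gromov, Trofimov and Bass--Guivarc'h (see \cite[Section 5]{Woe}), there is an integer $d\ge2$ with $|B_x(r)|\asymp r^d$. Delmotte's Gaussian bounds \cite{Del} then apply (see \cite[Appendix A]{ADHS}) and give
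\begin{equation}\label{eq:gauss}
\begin{gathered}
p_s(x,y)\le Cs^{-d/2},\qquad \bE_x\,d_G(x,Y(s))\le C\sqrt s,\\
p_s(x,y)\ge c_As^{-d/2}\quad\text{if } A\ge1,\ s\ge A^2\text{ and }d_G(x,y)\le A\sqrt s .
\end{gathered}
\end{equation}

Suppose now that $G$ does not have polynomial growth. Tessera and Tointon \cite[Theorem 1.3]{TT}, extending \cite{BGT}, proved that for each $K$ there is $n_0$ such that a transitive graph with $g(3n)\le Kg(n)$ for some $n\ge n_0$ has polynomial growth. Choose $\rho$ so that every vertex is within distance $\rho$ of the orbit $\Gamma\zero$, and join the points of this orbit at distance at most $2\rho+1$. The resulting transitive graph is quasi-isometric to $G$, so its tripling ratios tend to infinity. Hence, for every $D$,
\begin{equation}\label{eq:relgrowth}
g(R)\ge c_D(R/r)^Dg(r)\qquad\text{for all }R\ge r\ge1 .
\end{equation}
Such a graph is transient; see also \eqref{eq:heat} below.

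\paragraph{The range of a walk.}
The strong Markov property at the first visit to $y$ after time $a$ gives, for $0\le a<b$ and $u>0$,
\begin{equation}\label{eq:hit}
\frac{\int_a^bp_s(x,y)\,ds}{\bG_{b-a}(y,y)}\le\bP_x\big(y\in Y[a,b]\big)\le\frac{\int_a^{b+u}p_s(x,y)\,ds}{\bG_u(y,y)} .
\end{equation}
Let $\Lambda(t):=\log t$ if $G$ has quadratic growth, and $\Lambda(t):=1$ otherwise. By \eqref{eq:gauss} or by transience, as $t\to\infty$,
\begin{equation}\label{eq:green}
\bG_t(y,y)\asymp\Lambda(t),\qquad \bG_{at}(y,y)\sim\bG_t(y,y)\quad\text{for each fixed }a>0 .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:range}
Uniformly in $x$, we have $\bE_x|\rR(t)|=r(t)+O(1)$ and
\[
r(t)\sim\sum_y\frac{\bG_t(x,y)}{\bG_t(y,y)}\asymp\frac t{\Lambda(t)} .
\]
\end{lemma}

\paragraph{The lower bound.}
The expected number of arrows out of $x$ is at most $\lambda\bE_x|\rR(t)|$, and arrows out of distinct vertices are independent. Counting self-avoiding paths of arrows gives
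\begin{equation}\label{eq:lower}
\lambda_c(t)\ge\frac1{r(t)+C}.
\end{equation}

\paragraph{Overview of the proofs.}
For superpolynomial growth we apply the second moment method to chains of frogs, each waking the next. This use of random paths goes back to \cite{CD,BPP}. The chains must be kept from clumping, so we condition on frogs $i$ and $j$ staying at distance more than $|i-j|^{1/12}$. The conditioning has exponentially small probability, and the difficulty is to show that the conditioned chain still spreads out.

We do this by induction on the length $n$. The inductive hypothesis lets us drop all constraints of range greater than $\sqrt n$ at the cost of a factor $2$. Approximation by finite memory is a classical device for self-avoiding walk on $\mathbb Z^d$ \cite{Kes,Sla}. In place of the Fourier analysis available there, we freeze all but about $\sqrt n$ well separated increments. These are then independent, and a Nash inequality on $\Gamma$ shows that the endpoint spreads out, whatever the frozen increments are.

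For polynomial growth we follow Penrose \cite{Pen} and compare with a branching random walk inside boxes, using the nets of \cite{CMT,ADHS}. For Theorem \ref{thm:iso} we cut $G$ into large cells and extract an independent long-range percolation on them.

\section{Location of the Phase Transition}\label{sec:location}

We prove the upper bound on $\lambda_c(t)$ separately for the two types of growth.

\subsection{Quasi-Transitive Graphs of Superpolynomial Growth}

In this subsection $G$ does not have polynomial growth. Fix $\delta\in(0,1)$ and set
\[
\tau:=t^\delta,\qquad \alpha:=\tfrac1{12},\qquad \eps(u):=\Big(g(u^{1/5})^{-1}+e^{-u^{1/11}}\Big)^{1/2}.
\]
We take $t$ large, and in particular $2\le\tau\le t/2$. By \eqref{eq:relgrowth} and the bound $g(r)\le\Delta^{r+1}$, the quantity $g((2u)^\alpha)\eps(u)^2$ decays faster than any power of $u$. Consequently, for every $D$,
\begin{equation}\label{eq:negl}
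\lim_{t\to\infty}\ \sum_{\ell\ge1}(t\ell)^D\,g(\ell^\alpha)^{1/2}\,\eps\big((\ell-1)\vee\tau\big)=0 .
\end{equation}
Norms $\|\cdot\|_2$ of functions on $V$ refer to counting measure.

\paragraph{Increments.}
The group $\Gamma$ is locally compact, and it is unimodular when $G$ is amenable \cite{SW,Sal}. Uniform distributions on compact open subsets of $\Gamma$ refer to Haar measure. Fix a set $\cO\subseteq B_\zero(\rho)$ of orbit representatives, and let
\[
S:=\{h\in\Gamma:d_G(\zero,h\zero)\le2\rho+1\}.
\]
A probability measure $\nu$ on $\Gamma$ is \emph{$a$-spread} if $\|\nu-\sigma\nu\|_{\mathrm{TV}}\le1-a$ for every $\sigma\in S$. Here $\sigma\nu$ is the image of $\nu$ under left multiplication by $\sigma$. The next lemma is proved in the appendix. It assumes nothing about the factors that are not spread.

\begin{lemma}\label{lem:spread}
Let $G$ be amenable, let $u,v\in\cO$ and let $x\in\Gamma u$. Let $\xi_0,\dots,\xi_n$ be independent random elements of $\Gamma$, with $\xi_0$ uniform on $\{h:hu=x\}$. Suppose that at least $k$ of $\xi_1,\dots,\xi_n$ have $a$-spread laws. Then, for every integer $R\ge1$,
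\[
\sum_y\bP(\xi_0\xi_1\cdots\xi_nv=y)^2\le C\Big(g(R)^{-1}+e^{-ak/(8R^2)}\Big).
\]
\end{lemma}

A Markov chain $(x_i)$ on $V$ with a $\Gamma$-invariant kernel $Q$ can be written as such a product. Let $v_0\in\cO$ represent the orbit of $x_0$, and let $\xi_0$ be uniform on $\{h:hv_0=x_0\}$. Given $v_{i-1}$, sample $y$ from $Q(v_{i-1},\cdot)$, let $v_i\in\cO$ represent the orbit of $y$, and let $\xi_i$ be uniform on $\{h:hv_i=y\}$. Then $x_i:=\xi_0\cdots\xi_iv_i$ is the required chain.

We call $v_i$ the \emph{type} at time $i$. Given all the types, the $\xi_i$ are independent. If $(v_{i-1},v_i)=(u,v)$, then $\xi_i$ has density proportional to $Q(u,hv)$, and $\sigma\xi_i$ has density proportional to $Q(\sigma u,hv)$. Since $d_G(u,\sigma u)\le4\rho+1$, all these conditional laws are $a$-spread provided that
\begin{equation}\label{eq:overlap}
\sum_{y\in O}\min\{Q(x,y),Q(x',y)\}\ge a\quad\text{for every orbit $O$, whenever }d_G(x,x')\le4\rho+1 .
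\end{equation}

The kernel $p_1$ satisfies \eqref{eq:overlap} for some $a>0$. Applying Lemma \ref{lem:spread} with $k=\lfloor s\rfloor$ and $R=\lceil s^{1/5}\rceil$, and averaging over the types, we recover the standard bound
\begin{equation}\label{eq:heat}
\|p_s(x,\cdot)\|_2\le C\eps(s),\qquad s\ge1 .
\end{equation}
If $G$ is non-amenable, then $\|p_s\|_{2\to2}\le Ce^{-cs}$, so \eqref{eq:heat} holds in that case too.

\paragraph{Chains of frogs.}
A \emph{step} from $x$ is a pair $(\omega,y)$. Here $\omega$ is a trajectory of duration $t$ from $x$ with at most $2t$ jumps, and $y\in\omega[\tau,t]\setminus\{x\}$ is the \emph{endpoint} of the step. Let $M_x$ be the mass of the set of steps under the product of $\bP_x$ and counting measure. Let $\bQ_x$ be the normalized measure on steps, and let $Q(x,\cdot)$ be the law of the endpoint.

\begin{lemma}\label{lem:step}
There is $\kappa=\kappa(G)\in(0,1/2]$ such that the following hold for large $t$.
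\begin{enumerate}
\item $M_x\ge r(t)-\tau-C\ge ct$ for all $x$.
\item $Q$ satisfies \eqref{eq:overlap} with $a=2\kappa$. In particular, $Q(x,O)\ge2\kappa$ for every orbit $O$.
\item $\|Q(x,\cdot)\|_2\le C\eps(\tau)$. If $G$ is non-amenable, then $\|Q\|_{2\to2}\le Ce^{-c\tau}$.
\item $\sum_y\bQ_y(\omega\text{ visits }B)^2\le Ct|B|$ for every finite $B\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs that are excluded because $y=x$ or because $\omega$ has more than $2t$ jumps have total mass at most $C$. Since $\bE_x|\rR(\tau)|\le\tau+1$, item 1 follows from Lemma \ref{lem:range}.

Let $z\in\{x,x'\}$ with $x,x'$ as in \eqref{eq:overlap}. By \eqref{eq:hit} and transience,
\[
\bP_z(y\in Y[\tau,t])\ge p_1(z,x)\,\bP_x(y\in Y[\tau-1,t-1])\ge c\int_{\tau-1}^{t-1}p_s(x,y)\,ds .
\]
The right side does not depend on $z$. Its sum over $y\in O$ is at least $ct$, because the orbit of $Y(s)$ is a finite irreducible Markov chain. Subtracting the excluded mass and using $M_z\le t+1$ gives item 2.

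By \eqref{eq:hit} with $u=1$, we have $Q(x,y)\le\frac Ct\int_\tau^{t+1}p_s(x,y)\,ds$, which gives item 3. Finally, the law of $\omega$ under $\bQ_y$ has density at most $(2t+1)/M_y\le C$ with respect to $\bP_y$. The sum in item 4 is therefore at most $C\sum_{z\in B}\sum_y\bG_{t+1}(y,z)$, and this is at most $C\Delta(t+1)|B|$ by reversibility.
\end{proof}

A \emph{chain} from $x_0$ is a sequence $(\omega_i,x_i)_{i=1}^n$ in which $(\omega_i,x_i)$ is a step from $x_{i-1}$. We also write $\bQ_x$ for the law of the Markov chain of steps from $x$. Let $\rR_i$ be the range of $\omega_i$.

\begin{definition}
A pair $(i,j)$ with $j\ge i+2$ is a \emph{collision} of length $j-i$ if $d_G(\rR_i,\rR_j)\le(j-i)^\alpha$. An interval of indices is \emph{good} if it contains no collision, and \emph{$L$-good} if it contains no collision of length at most $L$.
\end{definition}

Define
\[
c_n(x,y):=\bQ_x([1,n]\text{ is good},\ x_n=y),\qquad c_n(x):=\sum_yc_n(x,y),\qquad c_n:=\max_xc_n(x).
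\]
The function $c_n(\cdot)$ is constant on orbits. We have $c_0=c_1=1$, and $c_{a+b}\le c_ac_b$ by the Markov property. The next proposition is the key estimate.

\begin{proposition}\label{prop:key}
There is $K=K(G)$ such that, for all large $t$, all $n\ge1$ and all $x\in V$,
\begin{enumerate}
\item[\rm(A)] $c_n(x)\ge\kappa c_{n-1}\ge\kappa c_n$;
\item[\rm(B)] $c_ac_b\le(2/\kappa)\,c_n$ whenever $a+b=n$;
\item[\rm(C)] $\|c_n(x,\cdot)\|_2\le K\,\eps(n\vee\tau)\,c_n$.
\end{enumerate}
Moreover, $\mu:=\lim_nc_n^{1/n}$ satisfies $\mu\ge1-t^{-2}$ and $\mu^n\le c_n\le(2/\kappa)\mu^n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The constants $c,C$ below do not depend on $K$, $t$ or $n$, and $K$ is chosen in Step 4. The threshold for $t$ may depend on $G$, $\delta$ and $K$, but not on $n$. The case $n=1$ follows from Lemma \ref{lem:step}. Let $n\ge2$, and assume (A)--(C) for all smaller lengths. Put $\eta:=t^{-3}$.

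\medskip\noindent\emph{Step 1: one collision.}
Let $2\le\ell\le n$. Condition on the first step, and let $B$ be the $\ell^\alpha$-neighbourhood of $\rR_1$, so that $|B|\le(2t+1)g(\ell^\alpha)$. The conditional probability that $[2,\ell]$ is good and $(1,\ell+1)$ is a collision equals
\[
\sum_yc_{\ell-1}(x_1,y)\,\bQ_y(\omega\text{ visits }B).
\]
By Cauchy--Schwarz, (C) and item 4 of Lemma \ref{lem:step},
\begin{equation}\label{eq:collision}
\bQ_x\big([2,\ell]\text{ is good},\ (1,\ell+1)\text{ is a collision}\big)\le\beta_\ell\,c_{\ell-1},
\end{equation}
where $\beta_\ell:=CKt\,g(\ell^\alpha)^{1/2}\eps((\ell-1)\vee\tau)$. By \eqref{eq:negl}, $\sum_{\ell\ge2}\ell^2\beta_\ell\le\eta$ for large $t$.

\medskip\noindent\emph{Step 2: joining two good chains.}
We claim that, for $1\le m\le k\le n$,
\begin{equation}\label{eq:join}
\bQ_x\big([1,m-1]\text{ and }[m+1,k]\text{ are good, but }[1,k]\text{ is not}\big)\le C\eta\,c_{k-1}.
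\end{equation}
On this event, take a collision $(i,j)$ in $[1,k]$ of minimal length $\ell$. Then $i\le m\le j$, and the intervals $[1,i-1]$, $[i+1,j-1]$ and $[j+1,k]$ are good. For a given pair $(i,j)$, the Markov property and \eqref{eq:collision} bound the probability of this by $\beta_\ell\,c_{i-1}c_{\ell-1}c_{k-j}$. The three subscripts add up to $k-2$, so (A) and (B) at smaller lengths bound the product by $C\beta_\ell c_{k-1}$. There are at most $\ell+1$ possible pairs of length $\ell$, and \eqref{eq:join} follows.

\medskip\noindent\emph{Step 3: proof of {\rm(A)} and {\rm(B)}.}
Taking $k=n$ and $m=1$ in \eqref{eq:join} gives
\begin{equation}\label{eq:recursion}
c_n(x)\ge\sum_yQ(x,y)\,c_{n-1}(y)-C\eta\,c_{n-1}.
\end{equation}
The orbit on which $c_{n-1}(\cdot)$ is largest has $Q(x,\cdot)$-measure at least $2\kappa$. Hence $c_n(x)\ge(2\kappa-C\eta)c_{n-1}$, which proves (A).

Now let $a+b=n$ with $a,b\ge1$. The probability that $[1,a]$ and $[a+1,n]$ are both good is at least $\kappa c_a(x)c_b$. By \eqref{eq:join} with $m=a$, and then by (A),
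\[
\kappa c_ac_b\le c_n+C\eta\,c_{n-1}\le2c_n .
\]
This proves (B). From now on we may use (A) and (B) at all lengths up to $n$.

\medskip\noindent\emph{Step 4: proof of {\rm(C)}.}
If $n\le\tau$, we ignore the constraints involving the last step and get
\[
\|c_n(x,\cdot)\|_2\le c_{n-1}\max_y\|Q(y,\cdot)\|_2\le C\eps(\tau)\,c_n .
\]
If $n>\tau$ and $G$ is non-amenable, then $c_n\ge\kappa^n$ by (A), and so
\[
\|c_n(x,\cdot)\|_2\le(Ce^{-c\tau})^n\le e^{-n}\kappa^n\le\eps(n)\,c_n .
\]
It remains to treat the case in which $n>\tau$ and $G$ is amenable. Let $L:=\lceil\sqrt n\,\rceil$ and $\hat c_q:=\max_x\bQ_x([1,q]\text{ is $L$-good})$.

\smallskip\noindent\emph{(i) Long constraints can be dropped.}
We show by induction on $q$ that
\begin{equation}\label{eq:memory}
\hat c_q\le2c_q\qquad\text{for }0\le q\le n .
\end{equation}
Suppose that $[1,q]$ is $L$-good but not good, and take a collision $(i,j)$ with $j$ minimal. Then $[1,j-1]$ is good, $[j+1,q]$ is $L$-good, and $\ell:=j-i>L$. By \eqref{eq:collision}, (A), (B) and the hypothesis for smaller $q$,
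\[
\hat c_q\le c_q+\sum_{i\ge1}\ \sum_{L<\ell\le q-i}\beta_\ell\,c_{i-1}c_{\ell-1}\hat c_{q-i-\ell}
\le c_q\Big(1+Cn\sum_{\ell>L}\beta_\ell\Big)\le(1+C\eta)\,c_q .
\]
The last inequality uses $n\le L^2$. This proves \eqref{eq:memory}.

\smallskip\noindent\emph{(ii) Freezing most increments.}
Construct the chain from types and group elements as above. When sampling from $v_{i-1}$, we now sample a whole step $(\tilde\omega_i,y)$ and put $\omega_i:=\xi_0\cdots\xi_{i-1}\tilde\omega_i$. Call $(\tilde\omega_i,\xi_i)$ the $i$th \emph{increment}. Given the types, the increments are independent. Whether $(i,j)$ is a collision depends only on the increments $i,\dots,j$.

Let $k:=\lfloor n/(2L+1)\rfloor\ge\sqrt n/3$. Cut $[1,k(2L+1)]$ into consecutive blocks $I_1,\dots,I_k$ of $2L+1$ indices, and call the middle index of each block its \emph{pivot}. Let $\cF$ be generated by all the types and by the increments in $[1,n]$ that are not at pivots. Let $E_q$ be the event that $I_q$ is $L$-good. An interval $[i,j]$ with $j-i\le L$ that contains a pivot lies in the block of that pivot. Therefore
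\[
\{[1,n]\text{ is $L$-good}\}=E_0\cap E_1\cap\dots\cap E_k\qquad\text{for some }E_0\in\cF .
\]
Given $\cF$, the event $E_q$ depends only on the increment at the $q$th pivot. Hence $\xi_0,\dots,\xi_n$ remain independent when we condition on $\cF$ and on $[1,n]$ being $L$-good, and the law of $\xi_0$ is unchanged.

Call $I_q$ \emph{rigid} if $\bQ_x(E_q\mid\cF)<1-\kappa/2$. This depends only on the increments and types of that block, including its starting type. If $I_q$ is not rigid, then conditioning on $E_q$ changes the law of its pivot increment by at most $\kappa/2$ in total variation. By item 2 of Lemma \ref{lem:step}, the conditional law of the group element at this pivot is then $\kappa$-spread.

\smallskip\noindent\emph{(iii) Few blocks are rigid.}
Let $H_q\in\cF$ be the event that the two halves of $I_q$ on either side of the pivot are good. Then $E_q\subseteq H_q$. By Markov's inequality, \eqref{eq:join} and (A), whatever the starting type of the block,
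\[
\bQ(E_q,\ I_q\text{ is rigid})\le\frac2\kappa\,\bQ(H_q\setminus E_q)\le C\eta\,c_{2L+1}.
\]
Also $\bQ(E_q)\le2c_{2L+1}$ by \eqref{eq:memory}. Sum over the set of rigid blocks, use the Markov property between blocks, and apply (B) $k$ times. The probability that $[1,n]$ is $L$-good and at least $k/2$ blocks are rigid is then at most
\[
2^k(C\eta)^{k/2}(2c_{2L+1})^k\cdot2c_{n-k(2L+1)}\le2(8/\kappa)^k(C\eta)^{k/2}c_n\le e^{-k}c_n .
\]

\smallskip\noindent\emph{(iv) Conclusion.}
We have $c_n(x,y)\le\bQ_x([1,n]\text{ is $L$-good},\ x_n=y)$. Split this measure according to whether at least $k/2$ blocks are rigid. The first part has total mass at most $e^{-k}c_n$. By \eqref{eq:memory} and (ii), the second part is a mixture, of total mass at most $2c_n$, of laws to which Lemma \ref{lem:spread} applies with at least $k/2$ factors that are $\kappa$-spread. Taking $R:=\lceil n^{1/5}\rceil$ and using the triangle inequality,
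\[
\|c_n(x,\cdot)\|_2\le e^{-k}c_n+C\Big(g(n^{1/5})^{-1}+e^{-cn^{1/10}}\Big)^{1/2}c_n\le C\eps(n)\,c_n .
\]
None of the constants in this step depends on $K$. Choosing $K$ larger than all of them completes the induction.

\medskip
Finally, $(c_n)$ is submultiplicative and $(\kappa c_n/2)$ is supermultiplicative, so Fekete's lemma gives $\mu^n\le c_n\le(2/\kappa)\mu^n$. By \eqref{eq:recursion} and (A), $\min_xc_n(x)\ge(1-C\eta)\min_xc_{n-1}(x)$. Hence $\mu\ge1-C\eta\ge1-t^{-2}$.
\end{proof}

We can now run the second moment argument.

\begin{proposition}\label{prop:super}
For all large $t$, we have $\lambda_c(t)\le(1+2/t)/\min_xM_x$.
\end{proposition}

\begin{proof}
Let $\lambda:=(1+2/t)/\min_xM_x$. Then $\theta:=(\mu\lambda\min_xM_x)^{-1}\le1-1/t$ for large $t$. Define
\[
W_n(\Pi):=\sum_\gamma\ \prod_{i=1}^n\frac1{\lambda M_{x_{i-1}}},
\]
where the sum is over the good chains $\gamma=(\omega_i,x_i)_{i=1}^n$ from $\zero$ whose trajectories all belong to $\Pi$.

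In a good chain the starting points $x_0,\dots,x_{n-1}$ are distinct. Indeed, consecutive ones differ by the definition of a step, and any other coincidence would produce a collision. Thus $W_n>0$ implies that at least $n$ vertices are reached from $\zero$. It also follows that the trajectories are distinct, so the multivariate Mecke formula \cite[Theorem 4.4]{LP} gives $\bE W_n=c_n(\zero)$ and
\begin{equation}\label{eq:second}
\bE W_n^2\le c_n(\zero)\,\sup_\gamma\,\bE\,W_n(\Pi\cup\{\omega_1,\dots,\omega_n\}),
\end{equation}
where the supremum is over good chains of length $n$ from $\zero$.

Fix such a chain $\gamma$, and let $X:=\{x_0,\dots,x_{n-1}\}$. Consider a chain $\gamma'$ counted on the right side of \eqref{eq:second}. Call a step of $\gamma'$ \emph{old} if its trajectory is one of the $\omega_i$, and \emph{new} otherwise. Multiply the weight of every step by $1/\mu$. By the Mecke formula, each new step is integrated against $\mu^{-1}\bQ$. Each old step has weight at most $\theta$ for each choice of its endpoint. We split $\gamma'$ into maximal runs of old and new steps, and bound the total weight of each kind of run from a given vertex.

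\smallskip\noindent\emph{The final new run.}
A possibly empty new run of prescribed length $\ell$ has weight at most $\mu^{-\ell}c_\ell\le2/\kappa$.

\smallskip\noindent\emph{A new run followed by an old step.}
Such a run must end in $X$. If it has length $\ell$ and starts at $y$, it also ends in $B_y(2t\ell)$. If $x_{i-1}$ and $x_{j-1}$ both lie in this ball and $j\ge i+2$, then $(j-i)^\alpha<4t\ell$, because $\gamma$ is good. The ball therefore contains at most $(5t\ell)^{12}$ points of $X$. By Cauchy--Schwarz, Proposition \ref{prop:key} and \eqref{eq:negl}, the total weight is at most
\[
\sum_{\ell\ge1}\mu^{-\ell}\sum_{z\in X}c_\ell(y,z)\le C\sum_{\ell\ge1}(t\ell)^6\,\eps(\ell\vee\tau)\le t^{-3}.
\]

\smallskip\noindent\emph{An old run.}
Its first trajectory is determined by its starting point. Suppose that $\omega_i$ is followed by $\omega_j$ in $\gamma'$. Then $x_{j-1}\in\rR_i\cap\rR_j$, so $j=i\pm1$. If $j=i-1\ge2$, then $x_{j-1}\in\rR_{i-2}\cap\rR_i$, which is impossible since $\gamma$ is good. If $j=1$, then $\gamma'$ uses $\zero$ twice as a starting point, which is also impossible. Hence $j=i+1$. An old run is therefore determined by its length and its last endpoint, and its total weight is at most
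\[
(2t+1)\sum_{\ell\ge1}\theta^\ell\le3t^2 .
\]

\smallskip
The length of the final new run is determined by the lengths of the other runs, and the first old run may or may not be preceded by a new run. Summing over the number $q$ of old runs,
\[
\mu^{-n}\,\bE\,W_n(\Pi\cup\{\omega_1,\dots,\omega_n\})\le\frac2\kappa\Big(1+(1+t^{-3})\sum_{q\ge1}(3t^2)^q\,t^{-3(q-1)}\Big)\le Ct^2 .
\]
Since $c_n(\zero)\ge\kappa\mu^n$, inequality \eqref{eq:second} gives $\bE W_n^2\le Ct^2(\bE W_n)^2$. Hence $\bP(W_n>0)\ge ct^{-2}$ for every $n$, and $\bP_{\lambda,t}(\zero\to\infty)>0$.
\end{proof}

\subsection{Quasi-Transitive Graphs of Superlinear Polynomial Growth}

In this subsection $G$ has polynomial growth of degree $d\ge2$. Fix $m>1$ and let $\lambda:=m/r(t)$. Constants may now depend on $m$, but not on $t$.

\begin{proposition}\label{prop:poly}
For all large $t$, we have $\bP_{\lambda,t}(\zero\to\infty)>0$.
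\end{proposition}

We use \cite[Proposition 4.4]{ADHS}, which is derived from \cite{CMT}. It provides $b=b(G)$ such that, for every $a\ge1$, there is a set $V_0\subseteq V$ with the following two properties. Its points are at mutual distance at least $a$, and the graph $G_0$ joining its points at distance at most $4ba$ has $p_c^{\mathrm{site}}(G_0)\le3/4$.

Take $a=3\sqrt t$. The \emph{boxes} $B_v:=B_v(\sqrt t)$, $v\in V_0$, are disjoint. By volume comparison, the degrees of $G_0$ are bounded uniformly in $t$.

For $D\ge1$ and a walk from $x$, let $\rR^D:=\rR(t)\cap B_x(D\sqrt t)$. Consider the branching random walk in which each particle samples a trajectory and leaves an independent $\mathrm{Poisson}(\lambda)$ number of children at each site of its set $\rR^D$. By \eqref{eq:hit}, its mean matrix is at least
\[
\cK(x,y):=\lambda\,\frac{\bG_t(x,y)}{\bG_t(y,y)}\,\one\{d_G(x,y)\le D\sqrt t\}.
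\]
By \eqref{eq:green} and Lemma \ref{lem:range}, we have $\lambda/\bG_t(y,y)\asymp1/t$.

\begin{lemma}\label{lem:brw}
There are $D$ and $k$ such that, for all large $t$, we have $\cK^k(x,B_w)\ge2$ whenever $x\in B_v$ and $w$ is a neighbour of $v$ in $G_0$.
\end{lemma}

\begin{proof}
Fix $1<m_2<m_1<m$. By Lemma \ref{lem:range}, the row sums of the untruncated kernel tend to $m$. By \eqref{eq:gauss}, the sites beyond distance $D_0\sqrt t$ contribute at most $C/D_0$. Fix $D_0\ge1$ such that $\cK(y,B_y(D_0\sqrt t))\ge m_1$ for all $y$, all $D\ge D_0$ and all large $t$.

The kernel $\cK$ is self-adjoint with respect to the weights $\pi(x):=\deg(x)/\bG_t(x,x)$, whose ratios are bounded. Let $F_j:=B_v(jD_0\sqrt t)$. Since $\pi(F_j)\le Cj^d\pi(F_1)$, there is $J$, independent of $t$ and $v$, such that $\pi(F_j)\ge(m_2/m_1)\pi(F_{j+1})$ for some $1\le j<J$. Put $F:=F_{j+1}$ and $D:=JD_0+12b+1$. Then
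\[
\langle\one_F,\cK\one_F\rangle_\pi\ge m_1\pi(F_j)\ge m_2\pi(F).
\]
Jensen's inequality for the spectral measure of $\one_F$ gives $\langle\one_F,\cK^{2i}\one_F\rangle_\pi\ge m_2^{2i}\pi(F)$. Hence
\[
\sum_{y,z\in F}\cK^{2i}(y,z)\ge c\,m_2^{2i}\,t^{d/2}.
\]
Every point of $F$ is within distance $D\sqrt t$ of every point of $B_v\cup B_w$, and $\cK\ge ct^{-d/2}$ on such pairs by \eqref{eq:gauss}. Since $|B_w|\ge ct^{d/2}$, we get $\cK^{2i+2}(x,B_w)\ge c\,m_2^{2i}$. This is at least $2$ for a large fixed $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Fix $D$ and $k$ as in Lemma \ref{lem:brw}. The strong Markov property gives $\bE_x|\rR(t)|^2\le2\max_y(\bE_y|\rR(t)|)^2$. The size of the $k$th generation descending from one particle therefore has a second moment that is bounded uniformly in $t$.

By Chebyshev's inequality we can fix $N$ with the following property. Starting from any $N$ particles in $B_v$, with probability at least $0.9$ generation $k$ has at least $N$ particles in every neighbouring box. By Markov's inequality we can then fix $H$ such that, with probability at least $0.95$, generations $0,\dots,k-1$ respect the following \emph{budget}: they contain at most $H$ particles, and the sizes of their sets $\rR^D$ add up to at most $Hr(t)$.

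We now explore the frog model. A site is \emph{opened} when its number of frogs is revealed. A \emph{seed} for $v\in V_0$ is a set of $N$ woken frogs born in $B_v$ whose trajectories are unrevealed. Given a seed, we \emph{test} $v$ as follows. Starting from the seed, treat the frogs one at a time, generation by generation, in generations $0,\dots,k-1$. For each frog, reveal its trajectory. If the budget is now exceeded, stop and declare failure. Otherwise open the unopened sites of its set $\rR^D$, and call the frogs found there its children. The test \emph{succeeds} if generation $k$ contains a seed for every neighbour of $v$.

Each vertex of $V_0$ is tested at most once. Seeds for different vertices are disjoint, and a test uses only its own seed and frogs at newly opened sites. Hence a seed stays unrevealed until it is used.

The test at $v$ opens at most $Hr(t)$ sites, all in $B_v((kD+1)\sqrt t)$. This ball meets the corresponding balls of boundedly many other vertices of $V_0$. At every moment, the set $A$ of opened sites in it therefore satisfies $|A|\le Cr(t)=o(t^{d/2})$; for $d=2$ this uses $r(t)\asymp t/\log t$. By \eqref{eq:hit} and \eqref{eq:gauss},
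\[
\lambda\,\bE_x|\rR(t)\cap A|\le\frac Ct\int_0^{2t}\min\{1,C|A|s^{-d/2}\}\,ds=o(1),
\]
uniformly in $x$ and $A$.

Give each treated frog an independent $\mathrm{Poisson}(\lambda)$ number of fictitious children at each previously opened site of its set $\rR^D$. Until the first fictitious child appears or the budget is exceeded, the test agrees with the branching random walk. By the last display, a fictitious child appears among the at most $H$ treated frogs with probability $o(1)$. For large $t$, each test thus succeeds with probability at least $4/5$, conditionally on everything revealed before it.

Choose $v_0\in V_0$ in a component of $G_0$ on which site percolation with parameter $4/5$ percolates. With positive probability $v_0$ holds at least $N$ frogs, and these provide a seed. Test $v_0$, and keep testing untested neighbours of successful vertices. By the standard sequential coupling \cite[Lemma 1]{GM}, the set of successful vertices dominates the cluster of $v_0$ in that site percolation. Hence the frog model started at $v_0$ survives with positive probability, and the same is true from $\zero$.
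\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is \eqref{eq:lower}. For polynomial growth, Proposition \ref{prop:poly} gives $\limsup_t\lambda_c(t)r(t)\le m$ for every $m>1$. Otherwise, Proposition \ref{prop:super} and Lemma \ref{lem:step} give
\[
\lambda_c(t)\le\frac{1+2/t}{r(t)-t^\delta-C},
\]
and $r(t)\asymp t$. In both cases $\lambda_c(t)\to0$, so $t_c(\lambda)<\infty$ for every $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The other three inequalities of Conjecture \ref{conj} are proved in \cite[Theorem 1.4]{ADHS} and the discussion following it. Write $\bG_t:=\bG_t(\zero,\zero)$ and $T:=t_c(\lambda)$. By Theorem \ref{thm:main} and Lemma \ref{lem:range}, $\lambda_c(t)\sim\bG_t/t$. By \eqref{eq:lower}, $T\to\infty$ as $\lambda\to0$.

For $a\in(0,1)$ we have $\lambda_c((1+a)T)\le\lambda\le\lambda_c((1-a)T)$. Together with \eqref{eq:green}, this gives $\lambda T\sim\bG_T$. If $G$ is transient, this is the claim. If $G$ has quadratic growth, then $T\asymp\lambda^{-1}\log(1/\lambda)$, and \eqref{eq:gauss} gives $\bG_T-\bG_{1/\lambda}=O(\log\log(1/\lambda))=o(\bG_{1/\lambda})$.

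Finally, \cite[Theorem A]{MK} states that, on a transitive graph of superlinear growth, $\lambda_c$ is continuous and strictly decreasing on $(0,\infty)$, and that $t_c$ has the same properties on $(\lim_{t\to\infty}\lambda_c(t),\infty)$. We have shown that this limit is $0$.
\end{proof}

\section{Existence of the Phase Transition without Symmetry}

In this section $G$ is only assumed to have bounded degree. We use the following form of \cite[Theorem 1.1]{HST}.

\begin{theorem}[Hartarsky, Severo and Teixeira]\label{thm:hst}
Let $w$ be symmetric non-negative weights on pairs of elements of a countably infinite set. Let $\psi(n)$ be the infimum of $\sum_{a\in\mathcal A,\,b\notin\mathcal A}w(a,b)$ over sets $\mathcal A$ with $n\le|\mathcal A|\le2n$. Open each pair $\{a,b\}$ independently with probability $1-e^{-w(a,b)}$. If $\sum_{k\ge0}1/\psi(2^k)<1/625$, then every element lies in an infinite cluster with positive probability.
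\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Fix $\lambda>0$, and choose $L=2^j$ so large that
\[
\frac{2e\Delta}\lambda\sum_{k\ge j}\frac1{\Phi(2^k)}<\frac1{625}.
\]
Take a maximal set of vertices at mutual distance greater than $2L$, and assign every vertex to a nearest point of this set. This partitions $V$ into \emph{cells}, each with at least $L$ vertices and of diameter at most $4L$.

There is $\zeta=\zeta(L,\Delta)\in(0,1)$ such that, from any $x$, the walk visits the whole cell of $x$ during $[0,1]$ and is back at $x$ at time $1$ with probability at least $\zeta$. Using extra randomness, we \emph{mark} each time interval $[n,n+1]$, $n\ge1$, on a sub-event of the corresponding event that has conditional probability exactly $\zeta$ given the past. Across an unmarked interval the walk moves with the Markov kernel $U:=(p_1-\zeta I)/(1-\zeta)$. This kernel is reversible with respect to the degrees and commutes with every $p_s$.

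Choose $N$ with $(1-\zeta)^N\le1/2$, and let $t:=N+1$. If a frog has a marked interval within its lifespan, it \emph{selects} the cell that it occupies at the start of the first such interval. It wakes every frog in that cell. A frog from $x$ makes its selection at $y$ with probability
\[
J(x,y):=\sum_{n=0}^{N-1}\zeta(1-\zeta)^n\,(p_1U^n)(x,y).
\]
Retain each frog born at $x$ with probability $\deg(x)/\Delta$. For ordered pairs of distinct cells $(a,b)$, the numbers of retained frogs born in $a$ that select $b$ are independent Poisson variables with means
\[
w(a,b):=\frac\lambda\Delta\sum_{x\in a,\ y\in b}\deg(x)J(x,y)=w(b,a).
\]
Draw a directed edge from $a$ to $b$ when this number is positive. An exploration of the outward cluster of a cell examines each unordered pair in at most one direction. This cluster therefore has the same law as the cluster in Theorem \ref{thm:hst}.

Let $A$ be a finite union of cells, and use the inner product weighted by the degrees. Since $U$ is a contraction that commutes with $p_{1/2}$,
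\begin{align*}
\langle\one_A,p_1U^n\one_{A^c}\rangle
&=\langle\one_A,\one_A\rangle-\langle p_{1/2}\one_A,U^np_{1/2}\one_A\rangle\\
&\ge\langle\one_A,\one_A\rangle-\langle\one_A,p_1\one_A\rangle
=\langle\one_A,p_1\one_{A^c}\rangle\ge e^{-1}|\partial_EA| .
\end{align*}
Summing over $n$ gives $\psi(2^k)\ge\frac\lambda{2e\Delta}\Phi(2^{j+k})$. By Theorem \ref{thm:hst}, the cell of $\zero$ has an infinite outward cluster with positive probability. By Harris' inequality, with positive probability this happens and a frog from $\zero$ also visits that whole cell. The frog model then survives, so $t_c(\lambda)\le N+1$.
\end{proof}

\appendix
\section{Appendix}

We prove here the two random walk estimates that were postponed.

\subsection{The Expected Range}

\begin{proof}[Proof of Lemma \ref{lem:range}]
Let $T$ be the hitting time of the orbit of $y$. The orbit of the walk is a finite irreducible Markov chain, so $\bE_xT\le C$. The expected number of jumps up to time $T$ is $\bE_xT$. Hence $\bE_x|\rR(t)|\le C+\bE_y|\rR(t)|$ for all $x$ and $y$, which is the first claim.

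Let $\Sigma:=\sum_y\bG_t(x,y)/\bG_t(y,y)$. By \eqref{eq:green}, $\Sigma\asymp t/\Lambda(t)$. For fixed $a>0$, we apply \eqref{eq:hit} with $u=at$ and then \eqref{eq:green} to get
\[
\Sigma\le\bE_x|\rR(t)|\le\sum_y\frac{\bG_{(1+a)t}(x,y)}{\bG_{at}(y,y)}\le(1+o(1))\Big(\Sigma+\frac{Cat}{\Lambda(t)}\Big).
\]
Let $t\to\infty$ and then $a\to0$.
\end{proof}

\subsection{Products of Independent Automorphisms}

The argument adapts the averaging method of Coulhon and Saloff-Coste \cite{CSC} to increments that are neither symmetric nor identically distributed.

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $\vol$ be Haar measure on the unimodular group $\Gamma$, and let $\|\cdot\|$ be the norm of $L^2(\Gamma)$. By following a geodesic and moving each of its vertices to a nearest point of $\Gamma\zero$, we see that $S^R$ contains every $h$ with $d_G(\zero,h\zero)\le R$. Hence $m_R:=\vol(S^R)\ge c\,g(R)$.

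For a probability density $f$ on $\Gamma$, put $f_h(z):=f(zh^{-1})$. The map $f\mapsto f_h$ is an isometry, and $(f_h)_{h'}=f_{hh'}$. If $f$ is the density of $\xi_0\cdots\xi_{i-1}$ and $\nu$ is the law of $\xi_i$, then the density of $\xi_0\cdots\xi_i$ is $\bar f:=\int f_h\,\nu(dh)$. We have
\begin{equation}\label{eq:variance}
\|f\|^2-\|\bar f\|^2=\int\|f_h-\bar f\|^2\,\nu(dh)\ge0 .
\end{equation}

Suppose that $\nu$ is $a$-spread, and let $\sigma\in S$. The measure $\nu':=\nu\wedge\sigma^{-1}\nu$ has mass at least $a$, and both $\nu'$ and $\sigma\nu'$ are dominated by $\nu$. Since $\|f_{\sigma h}-f_h\|=\|f_\sigma-f\|$ for every $h$, identity \eqref{eq:variance} gives
\[
a\|f_\sigma-f\|^2\le2\int\big(\|f_{\sigma h}-\bar f\|^2+\|f_h-\bar f\|^2\big)\,\nu'(dh)\le4\big(\|f\|^2-\|\bar f\|^2\big).
\]
By the triangle inequality, $\|f_h-f\|\le R\sup_{\sigma\in S}\|f_\sigma-f\|$ for every $h\in S^R$. The average of $f_h$ over $h\in S^R$ is a probability density bounded by $1/m_R$, so its squared norm is at most $1/m_R$. Comparing $f$ with this average, we obtain
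\[
\|f\|^2\le\frac2{m_R}+\frac{8R^2}a\big(\|f\|^2-\|\bar f\|^2\big),
\]
that is,
\[
\|\bar f\|^2-\frac2{m_R}\le\Big(1-\frac a{8R^2}\Big)\Big(\|f\|^2-\frac2{m_R}\Big).
\]

By \eqref{eq:variance}, the factors that are not spread do not increase the norm. The density of $\xi_0$ has squared norm at most $C$. The density $f$ of the whole product therefore satisfies $\|f\|^2\le2/m_R+Ce^{-ak/(8R^2)}$. Finally, the nonempty sets $\{h:hv=y\}$ partition $\Gamma$ into cosets of the stabilizer of $v$, each of volume at most $C$. Applying Cauchy--Schwarz on each coset completes the proof.
\end{proof}

\end{document}
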